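# Coherence and counting statistics of a split Bose gas: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons with repulsive contact interaction in a symmetric one-dimensional trap divided by a barrier, using the full many-body Hamiltonian. For every $N$, coupling and penetrable barrier, we prove that the ground-state distribution of the atom number difference is a mixture of symmetric binomials. Its variance is at most the mutual coherence $C=\int\rho(x,-x)\,dx$, and any repulsion makes it sub-Poissonian. At nonzero temperature the same coherence bounds the quantum part of the variance, which gives a bound for every exposure time. After complete splitting, time averaging removes the coherence for every initial state with even $N$, in a generic trap and for all but countably many couplings. It leaves the counting statistics unchanged.

## I. Introduction

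What a camera records from an atomic cloud depends both on the state of the atoms and on the exposure. Separating the two is a basic task in the theory of quantum measurement, and a condensate cut in half by a barrier is a good place to attempt it. The quantities of interest are the atom number difference $\Delta N=N_L-N_R$ and the coherence between the halves.

The reference case is $N$ atoms in one even orbital. Each atom picks a side independently, so $\Delta N$ is a sum of $N$ fair signs and $\mathrm{Var}(\Delta N)=N$. This is the Poissonian limit. Experiments with cold repulsive gases go below it [1, 2].

Górski and Rzążewski [3] addressed this within the classical fields approximation. In their simulations, time averaging suppresses the off-diagonal quadrants of the one-particle density matrix $\rho(x,x')$ when the atoms interact and the barrier is impenetrable. They estimated the quantum part of the variance by

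$$
4\sum_i N_i\,p_i(1-p_i), \tag{1}
$$

where $N_i$ is the population of a natural orbital and $p_i$ is its weight on the left. Loss of coherence localizes the orbitals and makes (1) small. They left open whether these conclusions hold beyond classical fields.

Number squeezing is well understood in two-mode models [4] and has been studied with classical fields and Bogoliubov theory [5]. Dephasing caused by unequal chemical potentials is also known in such approximations [6]. On the Lieb–Liniger ring, the probability of two equally populated halves was found to grow with the repulsion [7]. The strongest rigorous result we know for a multimode double well is that of Olgiati, Rougerie and Spehner [8]. For a bounded pair potential with small mean-field coupling, they show that the population difference of the two well modes has variance $o(N)$ when $N$ and the well separation diverge together.

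Here we need neither a large atom number, nor weak coupling, nor a high barrier. With $\rho$ normalized to $N$, we measure the mutual coherence by

$$
C=\int\rho(x,-x)\,dx . \tag{2}
$$

It involves only the off-diagonal quadrants, and it equals the population of even orbitals minus that of odd ones. The uncertainty principle says that small number fluctuations force small coherence. Our main result goes in the opposite direction:

$$
\mathrm{Var}(\Delta N)\le C\le N\quad\text{in the ground state.} \tag{3}
$$

We also obtain the form of the full distribution, extend the bound to all temperatures and exposures, and prove the loss of coherence under time averaging.

The method is to fold the trap at its center and identify a cone of states preserved by imaginary-time evolution. The overlap graphs we use come from valence-bond theory [9] and random loop representations [10]. Positivity in doubled variables goes back to Ginibre and was developed for quantum models by Miyao [11]. The complex rotation used below appears for a single Bose–Hubbard site in [12]. Cone arguments have placed two-component ground states in the balanced sector [13], and reflection inequalities for spin correlations of the XY model are proved in [14]. We have not found (3), the mixture representation, or the thermal extension in earlier work.

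## II. Method and results

We set $\hbar=m=k_B=1$ and consider $N\ge2$ bosons with

$$
H=\sum_i h_i+g\sum_{i<j}\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V(x)+\lambda\delta(x), \tag{4}
$$

defined as a quadratic form. Here $g\ge0$ and $0\le\lambda\le\infty$, with $\lambda=\infty$ denoting a hard wall. The potential $V$ is even, locally bounded, and grows at least as a positive power of $|x|$. This includes the harmonic trap with Gaussian barrier of [3]. The spectrum is discrete and the partition function is finite. For $\lambda<\infty$ the ground state is unique and positive.

We describe each atom by $r=|x|$ and a label $L$ or $R$, treated as a spin. Then

$$
\Delta N=\sum_i\sigma^z_i,\qquad C=\langle X\rangle,\qquad X=\sum_i\sigma^x_i .
$$

Introduce

$$
|e\rangle=\frac{|L\rangle+|R\rangle}{\sqrt2},\qquad |d\rangle=\frac{|LR\rangle+|RL\rangle}{\sqrt2}.
$$

Let $P_i$ project atom $i$ on $|e\rangle$, and let $Q_{ij}$ project atoms $i,j$ on $|d\rangle$. A *word* is a finite product of these projectors, possibly empty. For one later step we allow an extra term $\gamma\sum_{i<j}\delta(x_i+x_j)$ in $H$, with $\gamma\le g$. Everywhere else $\gamma=0$.

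**Lemma.** *The operator $e^{-tH}$ is the restriction to Bose states of an operator in the strong closure of the finite sums $\sum_\alpha G_\alpha\otimes w_\alpha$. Here the $w_\alpha$ are words, and the $G_\alpha$ are bounded operators on $L^2(\mathbb R_+^N)$ that preserve nonnegativity.*

*Proof.* This class is closed under sums and products. If $k_t\ge0$ is the kernel of $e^{-th}$, mirror symmetry gives

$$
e^{-th}=\big[k_t(r,r')-k_t(r,-r')\big]\otimes1+2k_t(r,-r')\otimes P .
$$

The bracket propagates odd functions. It is therefore the Dirichlet heat kernel on the half-line, which is nonnegative.

On the plane $r_i=r_j$, a Bose function is symmetric in the labels $i,j$. These labels then lie in the span of $|LL\rangle$, $|RR\rangle$ and $|d\rangle$, where the projector on equal labels is $1-Q_{ij}$. The interaction form thus equals that of

$$
\sum_{i<j}\delta(r_i-r_j)\,\big[g-(g-\gamma)Q_{ij}\big]. \tag{5}
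$$

We use (5) to extend $H$ to unsymmetrized states. The extension commutes with permutations.

Replace $\delta$ in (5) by $\delta_\eta=(2\eta)^{-1}1_{|r|<\eta}$. Apply the fundamental theorem of calculus and the Cauchy–Schwarz inequality to the squared norms of $\Psi$ and $Q_{ij}\Psi$ on the planes $r_i-r_j=s$. This shows that the form changes by at most $\mathrm{const}\cdot\eta^{1/2}\|\Psi\|^2_{H^1}$. Hence the resolvents and semigroups converge in norm as $\eta\to0$.

For $\eta>0$ we use the Trotter formula. Its interaction factor is

$$
e^{-tg\sum\delta_\eta(r_i-r_j)}\,\exp\Big[t(g-\gamma)\sum_{i<j}\delta_\eta(r_i-r_j)Q_{ij}\Big],
$$

and the power series of the second exponential has the required form. ∎

We turn first to zero temperature and a penetrable barrier.

**Result 1.** *Let $\lambda<\infty$. There are random integers $0\le K\le M\le N$, with $K\equiv N \pmod 2$, such that in the ground state $\Delta N$ is distributed as a sum of $K$ independent fair signs and $C=\mathbb E M$. Thus*

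$$
\mathrm{Prob}(\Delta N=k)=\mathbb E\left[2^{-K}\binom{K}{(K+k)/2}\right],\qquad
\mathrm{Var}(\Delta N)=\mathbb EK\le C\le N . \tag{6}
$$

*If $g>0$, then $C<N$.*

*Proof.* A *pairing* $D$ is a set of disjoint pairs of atoms, with the remaining atoms left single. Let $|D\rangle$ be the product of $|d\rangle$ over the pairs and $|e\rangle$ over the single atoms. Besides $P|e\rangle=|e\rangle$ and $Q|d\rangle=|d\rangle$, direct multiplication gives

$$
\begin{aligned}
P_i|d\rangle_{ij}&=\tfrac1{\sqrt2}|e\rangle_i|e\rangle_j, &
Q_{ij}|e\rangle_i|e\rangle_j&=\tfrac1{\sqrt2}|d\rangle_{ij},\\
Q_{ij}|e\rangle_i|d\rangle_{jk}&=\tfrac12|d\rangle_{ij}|e\rangle_k, &
Q_{ij}|d\rangle_{ik}|d\rangle_{jl}&=\tfrac12|d\rangle_{ij}|d\rangle_{kl}.
\end{aligned}
$$

Every word therefore maps a pairing state to a positive multiple of a pairing state. Consider the cone

$$
\mathcal K=\Big\{\sum_D F_D(r_1,\dots,r_N)|D\rangle:\ F_D\in L^2,\ F_D\ge0\Big\}.
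$$

All overlaps $\langle D|D'\rangle$ are nonnegative, so $\|\sum F_D|D\rangle\|^2\ge\sum\|F_D\|^2$. A convergent sequence in $\mathcal K$ thus has bounded coefficients. Passing to their weak limits shows that $\mathcal K$ is closed.

By the Lemma, $e^{-tH}$ preserves $\mathcal K$. The ideal-gas ground state $\Psi_0$ lies in $\mathcal K$, with all atoms single. If $E_{\rm gs}$ is the ground energy of $H$, the limit of $e^{-t(H-E_{\rm gs})}\Psi_0$ is a positive multiple of the interacting ground state. Hence that state lies in $\mathcal K$.

Now take any normalized vector of $\mathcal K$. For an operator $O$ acting on the labels,

$$
\langle O\rangle=\sum_{D,D'}\mu(D,D')\frac{\langle D|O|D'\rangle}{\langle D|D'\rangle},\qquad
\mu(D,D')=\langle F_D,F_{D'}\rangle\langle D|D'\rangle ,
$$

and $\mu$ is a probability distribution.

Draw the pairs of $D$ and of $D'$ as edges between atoms. Each atom has at most one edge of each kind. The components are therefore even cycles, including double edges, and paths, including isolated atoms.

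For a labeling $s\in\{L,R\}^N$, the product $\langle D|s\rangle\langle s|D'\rangle$ vanishes unless the labels are opposite across every edge. On all such labelings it has the same positive value. Each component admits exactly two of them, so $\langle D|D'\rangle>0$ and the components are labeled independently.

Cycles, and paths with an even number of atoms, contribute zero to $\Delta N$. A path with an odd number of atoms contributes $\pm1$ with equal probability. Taking $K$ to be the number of odd paths gives the distribution in (6).

Inserting $\sigma_i^x$ changes the constraint on the $D$-edge at $i$, if there is one, from opposite labels to equal labels. A path still admits two labelings, while a cycle admits none. Thus $\langle D|X|D'\rangle/\langle D|D'\rangle$ is the number $M$ of atoms lying on paths. Clearly $K\le M\le N$, which proves (6).

Finally, suppose $g>0$ and $C=N$. Then the ground state $\Psi$ is even in each coordinate separately. Test the eigenvalue equation against $\tanh x_1\tanh x_2\,\Psi$. Every term vanishes by parity except

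$$
g\int\delta(x_1-x_2)\tanh^2x_1\,\Psi^2 ,
$$

so this term vanishes too. Then $\Psi$ is zero on all coincidence planes and solves the ideal-gas equation. Being nonnegative, it must equal $\Psi_0$. But $\Psi_0$ does not vanish on those planes, a contradiction. ∎

The ideal gas has $K=M=N$, so the constant in (3) cannot be improved. The result also controls more than the variance. Adding the missing $N-K$ signs and using Jensen's inequality shows that $\langle f(\Delta N)\rangle$ is at most its ideal-gas value for every convex $f$.

We next allow a temperature $T>0$ and a finite exposure. Write the canonical density operator as $W^2$, with $W\propto e^{-H/2T}$. A standard exact measure of the quantum part of the variance is the Wigner–Yanase skew information [15, 16],

$$
I=\mathrm{Tr}(W^2\Delta N^2)-\mathrm{Tr}(W\Delta N\,W\Delta N).
$$

It reduces to the variance for a pure state. Let $\chi$ be the static susceptibility, that is, the derivative of $\langle\Delta N\rangle$ at $b=0$ under the bias $-b\,\Delta N$. We model the signal of a weak linear detector with exposure $\tau$ by

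$$
\Delta N_\tau=\frac1\tau\int_0^\tau e^{iHt}\Delta N e^{-iHt}\,dt ,
$$

neglecting detector noise and back-action.

**Result 2.** *For all $N$, $g\ge0$, $\lambda$, $T>0$ and $\tau>0$,*

$$
I\le C, \tag{7}
$$

$$
T\chi\le\mathrm{Var}(\Delta N)\le T\chi+C,\qquad
\mathrm{Var}(\Delta N_\tau)\le T\chi+\min\{C,\chi/\tau\}. \tag{8}
$$

*Proof.* Use the label basis $|e\rangle$ and $|o\rangle=i(|L\rangle-|R\rangle)/\sqrt2$. Write $O\succeq0$ if $O$ preserves the functions whose components in this product basis are nonnegative. Since $|d\rangle=(|ee\rangle+|oo\rangle)/\sqrt2$, both $P_i\succeq0$ and $Q_{ij}\succeq0$. Define

$$
A=-i\Delta N=\sum_j\big(|e\rangle\langle o|-|o\rangle\langle e|\big)_j,\qquad
Y=\sum_j\big(|e\rangle\langle o|+|o\rangle\langle e|\big)_j .
$$

These operators satisfy

$$
Y\pm A\succeq0,\qquad [A,Y]=2X,\qquad [Q_{ij},A]=0,\qquad
[P_j,A]=\big(|e\rangle\langle o|+|o\rangle\langle e|\big)_j\succeq0 .
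$$

By the Leibniz rule, every word obeys $w\succeq0$ and $[w,A]\succeq0$. Both properties survive the sums and limits in the Lemma. They also survive multiplication by the Bose symmetrizer, which is $\succeq0$ and commutes with $A$ and $Y$. Extending $W$ by zero outside the Bose space, we obtain

$$
W\succeq0,\qquad B:=[W,A]\succeq0,
$$

$$
WY+YW-B=W(Y-A)+(Y+A)W\succeq0 .
$$

These are Hilbert–Schmidt operators with nonnegative kernels, so the trace of a product of two of them is nonnegative. Cyclicity of the trace now gives

$$
2I=\mathrm{Tr}\,B^2\le\mathrm{Tr}\,B(WY+YW)=\mathrm{Tr}\,W^2[A,Y]=2C .
$$

This proves (7).

The step to (8) is a standard comparison of means, as in [16]. Let $q_m$ be the Boltzmann probabilities and $\omega_{mn}$ the Bohr frequencies. Define

$$
\bar q_{mn}=\frac{q_m+q_n}{2},\qquad \Lambda_{mn}=\frac{q_m-q_n}{\ln q_m-\ln q_n},
$$

with $\Lambda_{mn}=q_m$ when $q_m=q_n$. Since $\langle\Delta N\rangle=0$,

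$$
T\chi=\sum_{m,n}\Lambda_{mn}|\Delta N_{mn}|^2,\qquad
I=\sum_{m,n}\big(\bar q_{mn}-\sqrt{q_mq_n}\big)|\Delta N_{mn}|^2,
$$

$$
\mathrm{Var}(\Delta N_\tau)=\sum_{m,n}\bar q_{mn}|\Delta N_{mn}|^2\,\mathrm{sinc}^2(\omega_{mn}\tau/2),
$$

where $\mathrm{sinc}\,u=\sin u/u$. The inequalities $\sqrt{q_mq_n}\le\Lambda_{mn}\le\bar q_{mn}$ give

$$
T\chi\le\mathrm{Var}(\Delta N)\le T\chi+I,\qquad \mathrm{Var}(\Delta N_\tau)\le\mathrm{Var}(\Delta N).
$$

For the remaining bound, split $\bar q_{mn}=\Lambda_{mn}+(\bar q_{mn}-\Lambda_{mn})$. The first part contributes at most $T\chi$. The second contributes at most $\chi/\tau$, because

$$
\bar q_{mn}-\Lambda_{mn}\le\frac{|q_m-q_n|}2=\frac{\Lambda_{mn}|\omega_{mn}|}{2T},\qquad
\frac{|\omega|}2\,\mathrm{sinc}^2\frac{\omega\tau}2\le\frac1\tau .\qquad∎
$$

For $g>0$ and $\lambda<\infty$, Result 1 and continuity at $T=0$ imply that the variance is sub-Poissonian for all exposures below some positive temperature.

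Equation (7) also gives a rigorous form of the idea behind (1). For any decomposition $\rho=\sum_iN_i|\phi_i\rangle\langle\phi_i|$ into normalized orbitals with $N_i\ge0$, the Cauchy–Schwarz inequality yields

$$
I\le C\le2\sum_iN_i\sqrt{p_i(1-p_i)} .
$$

In equilibrium, therefore, one-sided orbitals do suppress the quantum fluctuations.

We now close the barrier, setting $\lambda=\infty$. Let $\rho_\tau$ be the one-particle density matrix averaged over the time interval $[0,\tau]$, and let $C_\tau$ be its coherence (2). For the ideal gas $X$ commutes with $H$, so $C_\tau$ never decays. Let $E(n)$ be the ground energy of $n$ atoms in one well, and put

$$
\kappa=\min_{1\le n<N}\big[E(n+1)+E(n-1)-2E(n)\big].
$$

**Result 3.**

*(a) For every trap and every $g>0$, we have $\kappa>0$. As $\lambda\to\infty$, the ground-state variance tends to $0$ for even $N$ and to $1$ for odd $N$. For $\lambda=\infty$ and even $N$, every superposition of states with both clouds in their ground states obeys*

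$$
|C_\tau|\le\frac{2N}{\kappa\tau}. \tag{9}
$$

*(b) Let $\lambda=\infty$ and replace $V$ by $V+U$. For $U$ in a dense $G_\delta$ subset of the even functions in $L^\infty$, and for all but countably many $g$, the following holds for every pure or mixed initial state. If $N$ is even, the left–right block of $\rho_\tau$ tends to zero in trace norm as $\tau\to\infty$. If $N$ is odd, its limit has trace norm at most $N\,\mathrm{Prob}(|\Delta N|=1)$.*

*Proof of (a).* Consider $2n$ atoms with $\lambda=\infty$, a small coupling $\gamma$ of either sign, and the trap $V+\xi U$, where $U$ is bounded and even. Let $\mathcal E_k$ be the lowest energy with $\Delta N=k$.

Replacing a ground state by its modulus shows that a nonnegative ground state exists. The ideal-gas state $\Psi_0$ with all labels $e$ therefore has a nonzero projection on the ground space. This projection lies in $\mathcal K$. Its counting distribution has the form (6) with even $K$, so it gives positive probability to $\Delta N=0$. Hence $\mathcal E_2-\mathcal E_0\ge0$ for all small $\gamma$ and $\xi$.

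At $\gamma=\xi=0$ this difference is $E(n+1)+E(n-1)-2E(n)$. Suppose it is zero. It is then at a minimum, so its derivatives in $\xi$ and $\gamma$ vanish. Both sector ground states are nondegenerate, and first-order perturbation theory applies. Writing $\nu_n$ for the density of the one-well ground state, and using that $U$ is arbitrary, we find

$$
\nu_{n+1}+\nu_{n-1}=2\nu_n,\qquad \int\nu_{n+1}\nu_{n-1}=\int\nu_n^2 .
$$

Together these give $\int(\nu_{n+1}-\nu_{n-1})^2=0$. This is impossible, since the integrals of the two densities differ by 2. Thus $\kappa>0$.

By this strict convexity, all ground states of the split gas have $|\Delta N|=N\bmod2$. As $\lambda\to\infty$, the forms increase to the hard-wall form. By compactness, the ground states accumulate in norm only at ground states of the split gas. This gives the limit of the variance.

For (9), write the state as $\sum_kc_k\Omega_k$, where $\Omega_k\ge0$ is the normalized ground state with $\Delta N=k$. The operator $X$ connects $k$ only to $k\pm2$, with nonnegative matrix elements. Convexity gives $|\mathcal E_{k+2}-\mathcal E_k|\ge|k+1|\kappa\ge\kappa$ for even $k$. Time averaging thus multiplies each term of $\langle X\rangle$ by a factor of modulus at most $2/(\kappa\tau)$. The sum of the moduli of these terms is the mean of $X$ in $\sum_k|c_k|\Omega_k$, which is at most $N$. ∎

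*Proof of (b).* Let $\epsilon_a$ and $u_a$ be the ordered levels and real orbitals of one well, and let $J_{ab}=\int u_a^2u_b^2$. Assume first that the $\epsilon_a$ are linearly independent over the rationals, and that the $J_{ab}$ with $a\le b$ are as well.

At $g=0$ the one-well many-body levels are then nondegenerate and labeled by occupations $l_a$. The Hamiltonians form a self-adjoint analytic family of forms with compact resolvent. The levels therefore continue to real-analytic functions of $g$ that exhaust the spectrum [17]. To first order they are

$$
\sum_al_a\epsilon_a+g\Big[\tfrac12\sum_aJ_{aa}l_a(l_a-1)+2\sum_{a<b}J_{ab}l_al_b\Big].
$$

For two clouds with occupations $l$ and $l'$, put $m=l+l'$ and $z=l-l'$. The total energy at $g=0$ determines $m$. Its slope in $g$ is a function of $m$ plus

$$
\tfrac14\sum_aJ_{aa}z_a^2+\sum_{a<b}J_{ab}z_az_b .
$$

Two levels that coincide identically in $g$ therefore have the same products $z_az_b$, and hence the same $\Delta N^2=(\sum_az_a)^2$. Distinct analytic functions meet at most countably often. Outside a countable set of couplings, each eigenspace of $H$ thus has a definite value of $|\Delta N|$.

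Since the spectrum is discrete, the time-averaged state converges in trace norm to its block-diagonal part with respect to these eigenspaces. The left–right block of $\rho_\tau$ is tested by the operators $\sum_i(O\otimes|L\rangle\langle R|)_i$ with $\|O\|\le1$. They have norm at most $N$ and raise $\Delta N$ by 2. Within an eigenspace they can only connect $\Delta N=-1$ to $\Delta N=1$. Both claims follow.

It remains to show that rational independence is generic. The one-particle levels are simple, so each integer combination of the $\epsilon_a$, or of the $J_{ab}$, is real-analytic in $U$. Its zero set is closed and nowhere dense unless it vanishes identically. By Baire's theorem, it suffices to exclude identical vanishing.

Suppose such a combination involves only the lowest $p$ levels. Choose $U$ so that $V+U$ is constant on each of finitely many disjoint closed intervals of the half-line, and let $U$ equal a large constant elsewhere. As that constant diverges, we obtain separate boxes with freely chosen lengths and floor heights. Simple levels converge in this limit. Their orbitals converge in $L^2$ and stay bounded in $H^1$, so the $J_{ab}$ converge too.

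First place the $p$ levels in $p$ different short boxes of lengths $\ell_a$. The $\epsilon_a$ and the $J_{aa}=3/(2\ell_a)$ can be varied independently, while $J_{ab}=0$ for $a\ne b$. All coefficients of the $\epsilon_a$ and $J_{aa}$ must therefore vanish.

Next, for given $a<b$, make levels $a$ and $b$ the two lowest of one box, and put the other levels in separate short boxes. Now $J_{ab}$ is the only nonzero off-diagonal integral, so its coefficient vanishes as well. ∎

Result 3 establishes in the quantum theory the loss of coherence found numerically in [3]. That loss does not change the counting statistics, however. Behind a closed barrier $\Delta N$ is conserved, so $\Delta N_\tau=\Delta N$ for every exposure.

For example, under the hypotheses of (b), start with an even number of atoms in one even orbital. The limiting $\rho_\tau$ has a basis of one-sided natural orbitals, for which (1) gives zero. The true variance remains $N$. The link between coherence and fluctuations is thus a property of equilibrium states, and (1) cannot be applied to arbitrary time-averaged data.

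Finally, we ask which assumptions matter. One dimension is not essential. Take a finite connected Bose–Hubbard lattice made of two identical halves, with nonnegative hopping amplitudes and on-site repulsion. Join each site to its mirror image with amplitude $t_x\ge0$. If $h_0$ is the one-particle Hamiltonian of a half, the folded Hamiltonian is $(h_0+t)\otimes1-2t\otimes P$. The Trotter formula gives the Lemma, and (6)–(8) follow with the same proofs. This includes cubic lattices in any dimension.

Mirror symmetry, on the other hand, cannot simply be dropped. Put two atoms on a three-site chain, with no interaction on site 1 and hard cores on sites 2 and 3. Take hoppings $1$ and $\eta$, potentials $v,0,w$, and $L=\{1\}$.

At $\eta=0$ the Hamiltonian has two blocks, spanned by $|200\rangle,|110\rangle$ and by $|101\rangle,|011\rangle$. Choose $w$ so that their lowest levels coincide. As $\eta\downarrow0$, the ground state becomes an equal superposition of these two levels. With $s=v/\sqrt{v^2+8}$ and $s'=v/\sqrt{v^2+4}$, the probabilities of $\Delta N=2$ and $\Delta N=-2$ tend to $(1-s)/4$ and $(1+s')/4$. Hence

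$$
\mathrm{Var}(\Delta N)\to2+s'-s-\tfrac14(s+s')^2 ,
$$

which exceeds $N=2$ for small $v>0$. Repulsion alone does not guarantee sub-Poissonian fluctuations.

## III. Conclusions

For a symmetrically divided Bose gas with contact repulsion, the mutual coherence bounds the quantum fluctuations of the atom number difference at every atom number, coupling, barrier height and temperature. In the ground state the full distribution is a mixture of binomials. The bound (8) relates separately measurable quantities and has no adjustable parameters, so it can be tested directly.

The exposure time affects the counting statistics only while atoms can cross the barrier. Once they cannot, a long exposure removes the recorded coherence in the cases covered by Result 3, but leaves the statistics as they were.

Several questions remain open. Inequality (3) is not expected to be tight in the Josephson regime, and it does not imply the asymptotic result of [8]. We have not evaluated $\chi$ or $\kappa$. Result 3(b) gives no rate and does not decide whether a particular trap is generic. We have not treated the revival after recombination or interactions of finite range.
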